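\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\res}{res}

\title{Decomposition of Polynomials of Degree $p^2$:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blankertz (2011) classified the polynomials of degree $p^2$ over a field of characteristic $p$ that have nonzero derivative and more than one normal decomposition. A short, self-contained proof of this theorem is given, valid over every such field. One resultant identity replaces the ramification theory of function fields, and a look at the largest root multiplicity replaces the graph-theoretic analysis.
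\end{abstract}

\section{Introduction}

A polynomial can sometimes be written as a composition in two ways, $g\circ h=G\circ H$. When does this happen? For components of coprime degrees the answer is the second theorem of \citet{rit22}, which \citet{dorwha74} and \citet{zan93} carried over to other ground fields. In characteristic $p$ there are also nontrivial solutions with $\deg g=\deg G$, and the first of them occur in degree $p^2$. These were studied by \citet*{gatgie10} and classified by \citet[Section~4]{bla11}. The classification was published, with explicit normal forms and an exact count, by \citet*{blagat13}.

Both proofs rest on the ramification theory of function fields. The one of 2011 uses different exponents, the Hurwitz genus formula, Abhyankar's lemma, and tensor products of completions. It then splits into two cases, one of which needs a lemma on paths in directed bipartite graphs. Two observations make all of this unnecessary.

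First, the multiplicities of $h$ need not be known before they are counted. A resultant gives a bound on them at once, and the degree of $h'$ forces this bound to be attained. So the formula that used to come from Abhyankar's lemma and completions is now a by-product of the count. Second, the divisibility condition produced by the count should be applied to the \emph{largest} multiplicity $m$. This determines all the multiplicities, for both families at once, by dividing $p$ by $m$ with remainder.

Section~\ref{sec:dec} fixes the notation, and Section~\ref{sec:class} states and proves the theorem. Only textbook algebra is assumed. No result of the papers above is used without proof.

\section{Decompositions}
\label{sec:dec}

Throughout, $F$ is a field of characteristic $p>0$, not necessarily perfect, and $K$ is an algebraic closure of $F$.

\begin{definition}
A monic polynomial with constant term zero is called \emph{normal}. A \emph{normal decomposition} of $f\in F[x]$ is a pair $(g,h)$ of normal polynomials in $F[x]$ of degree at least two with $f=g\circ h$. For $w\in K$, the \emph{conjugate} of $f$ by $w$ is $f^{[w]}=f(x+w)-f(w)$.
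\end{definition}

Since $f$ and $h$ determine $g$, distinct decompositions have distinct right components. We have $(g\circ h)^{[w]}=g^{[h(w)]}\circ h^{[w]}$, and on normal polynomials conjugation by $-w$ undoes conjugation by $w$. So for normal $f$ and $w\in F$, the normal decompositions of $f^{[w]}$ are exactly the pairs $(g^{[h(w)]},h^{[w]})$, where $(g,h)$ runs through those of $f$.

\begin{definition}
For nonconstant $\varphi\in K[x]$ and $z\in K$, let $e_\varphi(z)$ be the multiplicity of $z$ as a root of $\varphi-\varphi(z)$. If $e_\varphi(z)>1$, then $\varphi(z)$ is a \emph{critical value} of $\varphi$.
\end{definition}

Multiplicities multiply under composition:
\begin{equation}\label{eq:mult}
e_{g\circ h}(z)=e_g(h(z))\,e_h(z).
\end{equation}
If $\deg\varphi=p$ and $\varphi'\neq0$, then $\varphi-\varphi(z)$ is never a multiple of $(x-z)^p$. Hence $e_\varphi(z)<p$, and $z$ has multiplicity exactly $e_\varphi(z)-1$ in $\varphi'$. In particular
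\begin{equation}\label{eq:der}
\sum_{z\in K}\bigl(e_\varphi(z)-1\bigr)=\deg\varphi'\le p-2 .
\end{equation}

\section{The classification}
\label{sec:class}

The idea of comparing two counts of critical points goes back to \citet{rit22}, \citet{dorwha74}, and \citet{zan93}, and it was brought to the present problem by \citet{bla11}. Both assertions of Proposition~\ref{prop:count} appear in his thesis, where they are derived with the machinery listed above. We also keep two short computations of his, which are marked where they occur. Lemma~\ref{lem:deg} is due to \citet{gatgie10}. The resultant in Lemma~\ref{lem:res} is the classical implicit equation of a parametrized curve. For coprime degrees, algebraic proofs of Ritt's theorem by way of root multiplicities were given by \citet{lev42} and \citet{bin95}.

\subsection{Preliminaries}

Let $f\in F[x]$ have degree $p^2$ and $f'\neq0$, and let $(g,h)$ and $(G,H)$ be distinct normal decompositions of $f$. All four components have degree $p$, and
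\begin{equation}\label{eq:chain}
g'(h)\,h'=G'(H)\,H'\neq0 .
\end{equation}
The difference $D=h-H$ is nonzero and has no constant term, so its degree $d$ satisfies $0<d<p$.

\begin{lemma}\label{lem:deg}
The derivatives $g'$, $G'$, $h'$, and $H'$ all have the same degree.
\end{lemma}
\begin{proof}
The four degrees are less than $p$, so comparing degrees in \eqref{eq:chain} gives $\deg g'=\deg G'$ and $\deg h'=\deg H'$. Put $k=\deg g'+1<p$. Then $g_0=g-x^p$ has degree $k$, and $G-g$ has degree at most $k$. The equation $g(h)=G(H)$ can be written as
\[
g_0(h)-g_0(H)=(G-g)(H)-D^p .
\]
For $0<i<p$, the quotient $(h^i-H^i)/D$ has degree $(i-1)p$ and leading coefficient $i$. So the left side has degree $(k-1)p+d$, which is not a multiple of $p$. Each of the two terms on the right is zero or has degree divisible by $p$. Their leading terms must therefore cancel, that is,
\[
p\deg(G-g)=pd>(k-1)p+d .
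\]
It follows that $\deg(G-g)=d=k$. Hence $g'$ and $G'$ have different leading coefficients, and by \eqref{eq:chain} so do $h'$ and $H'$. Thus $\deg h'=\deg D'=k-1$.
\end{proof}

For $u,v\in K$ with $g(u)=G(v)$ put
\[
Z(u,v)=\{z\in K\colon h(z)=u,\ H(z)=v\}.
\]
Every $z\in K$ lies in exactly one of these sets.

\begin{lemma}\label{lem:res}
If $g(u)=G(v)$, then $\sum_{z\in Z(u,v)}e_h(z)=e_G(v)$.
\end{lemma}
\begin{proof}
Let $N(t,y)=\res_X\bigl(h(X)-t,\;y-H(X)\bigr)\in K[t,y]$. For $\tau$ in any extension field of $K$, the polynomial $N(\tau,y)$ is the product of $y-H(z)$ over the roots $z$ of $h(X)-\tau$, taken with multiplicity. So $N(h,y)$ and $G(y)-g(h)$ are both monic of degree $p$ in $K(h)[y]$, and both vanish at $y=H$.

A nonzero polynomial lying in $K(h)$ has degree divisible by $p$. Hence $D\notin K(h)$, and so $H\notin K(h)$. As $[K(x):K(h)]=p$ is prime, $H$ has degree $p$ over $K(h)$, and both polynomials are its minimal polynomial. Therefore $N(t,y)=G(y)-g(t)$. Setting $t=u$ gives
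\[
G(y)-G(v)=\prod_{h(z)=u}\bigl(y-H(z)\bigr)^{e_h(z)} .
\]
Now compare the multiplicities of the root $y=v$.
\end{proof}

\begin{proposition}\label{prop:count}
\leavevmode
\begin{enumerate}
\item[(a)] Let $g(u)=G(v)$ and $\delta=\gcd(e_g(u),e_G(v))$. Then $Z(u,v)$ has exactly $\delta$ elements $z$, and each has $e_h(z)=e_G(v)/\delta$.
\item[(b)] Let $c\in K$. If one of $g-c$ and $G-c$ has a root of multiplicity $\nu>1$, then the other has exactly one root whose multiplicity is not divisible by~$\nu$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $v\in K$ and put $\nu=e_G(v)$. Let $u_1,\dots,u_n$ be the distinct roots of $g-G(v)$, with multiplicities $\mu_1,\dots,\mu_n$, and put $\delta_i=\gcd(\mu_i,\nu)$. We claim that
\begin{equation}\label{eq:count}
\sum_{H(z)=v}\bigl(e_h(z)-1\bigr)
=\sum_i\bigl(\nu-|Z(u_i,v)|\bigr)
\ge\sum_i(\nu-\delta_i)
\ge\nu-1 .
\end{equation}
The equality is Lemma~\ref{lem:res}. For $z\in Z(u_i,v)$ we have $\mu_ie_h(z)=\nu e_H(z)$ by \eqref{eq:mult}, so $e_h(z)$ is a multiple of $\nu/\delta_i$. These multiples add up to $\nu$, so there are at most $\delta_i$ of them. This is the first inequality.

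Next, $\nu-\delta_i$ counts the $j\in\{1,\dots,\nu-1\}$ with $\nu\nmid j\mu_i$. Every $j$ in this range is counted for at least one $i$, because $\sum_i j\mu_i=jp$ and $\nu$ is prime to $p$. This is the second inequality.

Now sum \eqref{eq:count} over all $v\in K$. By \eqref{eq:der} the two ends become $\deg h'$ and $\deg G'$, which are equal by Lemma~\ref{lem:deg}. So both inequalities are equalities for every $v$. The first of them gives (a). The second says that each $j$ is counted exactly once. Taking $j=1$ gives (b) for a multiple root of $G-c$, and exchanging the two decompositions gives the other half.
\end{proof}

\subsection{Polynomials of degree $p^2$}

\begin{theorem}[\citealp{bla11}]\label{thm:main}
Let $f\in F[x]$ be normal of degree $p^2$ with $f'\neq0$, and suppose that $f$ has more than one normal decomposition. Then one, and only one, of the following is true.
\begin{enumerate}
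\item[(i)] For some $w\in F$ and some positive integers $\ell,m$ with $\ell m=p-1$, every normal decomposition $(g,h)$ of $f^{[w]}$ has the form
\[
g=x(x^\ell-a)^m,\qquad h=x(x^\ell-b)^m
\]
with $a,b\in F^\times$.
\item[(ii)] For some $w\in F$ and some integer $m$ with $1<m<p-1$, every normal decomposition $(g,h)$ of $f^{[w]}$ satisfies
\[
g=x^r(x-a)^{p-r},\qquad h=x^{p-r}q,\qquad h-a=(x-b)^r\tilde q
\]
with $r\in\{m,p-m\}$, $a,b\in F^\times$, and squarefree polynomials $q$ of degree $r$ and $\tilde q$ of degree $p-r$.
\end{enumerate}
\end{theorem}

For the proof, let $(g,h)$ be an arbitrary normal decomposition of $f$, and let $(G,H)$ be any other one. By Lemma~\ref{lem:deg}, the number $\deg g'=\deg h'$ depends only on $f$. If it is zero, then $g=x^p-ax$ and $h=x^p-bx$ with $a,b\in F^\times$, and (i) holds with $w=0$ and $m=1$. From now on let $\deg g'>0$.

\begin{lemma}\label{lem:type}
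There is $c\in K$ which is the only critical value of $g$ and the only one of $G$. There are coprime integers $m>s\ge1$ and an integer $\ell\ge1$ with $p=\ell m+s$ such that $g-c$ and $G-c$ each have $\ell$ roots of multiplicity $m$ and one root of multiplicity $s$. Moreover, $s=1$ or $\ell=1$.
\end{lemma}
\begin{proof}
Let $c$ be any critical value of $g$ or of $G$, and let $m$ be the largest multiplicity of a root of $g-c$ or of $G-c$. Then $1<m<p$, and by symmetry we may assume that $m$ occurs in $G-c$. By Proposition~\ref{prop:count}(b) and maximality, one root of $g-c$ has multiplicity $s<m$, and all the others, say $\ell$ of them, have multiplicity $m$. So $p=\ell m+s$, which implies $\ell\ge1$ and $\gcd(m,s)=1$.

Thus $m$ occurs in $g-c$ too, and the same reasoning applies to $G-c$. It yields the same $\ell$ and $s$, namely the quotient and remainder of $p$ on division by $m$. If $s>1$, then $s\nmid m$, and Proposition~\ref{prop:count}(b) with $\nu=s$ gives $\ell=1$.

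Finally we argue as in \citet{bla11}. The roots of $g-c$ contribute $p-\ell-1\ge(p-1)/2$ to the sum \eqref{eq:der} for $g$. That sum is at most $p-2$, so there is no room for a second $c$.
\end{proof}

The lemma applies to any two decompositions, so $c$, $\ell$, $m$, and $s$ depend only on $f$. It also gives $\deg h'=\deg g'=p-\ell-1$.

Let $u_0$ be the root of $g-c$ of multiplicity $s$, and let $u_1$ be one of multiplicity $m$. Pairing them with each root of $G-c$ in Proposition~\ref{prop:count}(a), we obtain factorizations into monic polynomials over $K$,
\begin{equation}\label{eq:fibres}
h-u_0=P^m q_0,\qquad h-u_1=(x-w_1)^s q_1,
\end{equation}
where $\deg P=\ell$, $\deg q_0=s$, $\deg q_1=p-s$, and both $Pq_0$ and $(x-w_1)q_1$ are squarefree. It remains to choose $w$ independently of the decomposition and to check that the parameters lie in $F$.

\medskip\noindent
\emph{Case $s=1$.} Write $q_0=x-w$. By \eqref{eq:mult}, $w$ is the only simple root of $f-c$, so it depends only on $f$. Each of $g^{[h(w)]}$ and $h^{[w]}$ has the form $xA^m$, where $A=\sum_i A_ix^i$ is monic of degree $\ell$ and $A_0\neq0$. Following \citet{bla11}, we note that the derivative $A^{m-1}(A+mxA')$ has degree $p-\ell-1=\ell(m-1)$. Hence
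\[
A+mxA'=\sum_i(1+mi)A_ix^i
\]
is constant. For $0<i<\ell$ we have $0<1+mi<p$, and so $A_i=0$. Thus
\[
g^{[h(w)]}=x(x^\ell-a)^m,\qquad h^{[w]}=x(x^\ell-b)^m
\]
with $a,b\in K^\times$. Undoing the conjugation gives $h'=-b\bigl((x-w)^\ell-b\bigr)^{m-1}$, and similarly for $g'$. The leading coefficients show that $a,b\in F$. The sum of the roots of $h'$, with multiplicity, lies in $F$ as well. It equals $(m-1)\ell w$ if $\ell>1$, and $(m-1)(w+b)$ if $\ell=1$. Since $0<(m-1)\ell<p$, we get $w\in F$, and (i) holds.

\medskip\noindent
\emph{Case $s>1$.} Now $\ell=1$ and $p=m+s$, so $1<m<p-1$. Write $P=x-w_0$. By \eqref{eq:fibres},
\[
f-c=(h-u_0)^s(h-u_1)^m=(x-w_0)^{ms}(x-w_1)^{ms}\,q_0^s\,q_1^m .
\]
So $\{w_0,w_1\}$ is the set of roots of $f-c$ of multiplicity $ms$, and it depends only on $f$. Since $\deg h'=p-2$, we also have
\begin{equation}\label{eq:hprime}
h'=\gamma\,(x-w_0)^{m-1}(x-w_1)^{s-1}\quad\text{with }\gamma\in F^\times .
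\end{equation}
An irreducible factor of $h'$ over $F$ has degree less than $p$, hence is separable, and all its roots have the same multiplicity in $h'$. As $m\neq s$, it is linear. Thus $w_0,w_1\in F$, and then $u_i=h(w_i)\in F$ for $i=0,1$.

Fix one element $w$ of the set $\{w_0,w_1\}$, the same for all decompositions. If $w=w_0$, then by \eqref{eq:fibres} the pair $(g^{[h(w)]},h^{[w]})$ is as in (ii) with
\[
r=s,\quad a=u_1-u_0,\quad b=w_1-w_0,\quad q=q_0(x+w),\quad \tilde q=q_1(x+w).
\]
Here $a$ and $b$ are nonzero because $u_0\neq u_1$. If $w=w_1$, take $r=m$ and exchange the indices $0$ and $1$. So (ii) holds.

\medskip
To see that (i) and (ii) exclude each other, fix a normal decomposition $(g,h)$ of $f$. Under (i), some conjugate of $g$ is $\varphi=x(x^\ell-a)^m$. It has a simple root at $0$, and it has no nonzero critical value because $\varphi'=-a(x^\ell-a)^{m-1}$ divides $\varphi$. So $g-c$ has a simple root for every $c\in K$. Under (ii), some conjugate of $g$ is $x^r(x-a)^{p-r}$, so some $g-c$ has no simple root. Theorem~\ref{thm:main} is proved. \qed

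\subsection{Parametrization}

The explicit forms given by \citet{gatgie10} and \citet{blagat13} can be read off from the proof. In Case (i), composing the two components gives
\[
f^{[w]}=x\bigl(x^{\ell(p+1)}-(a+b^p)x^\ell+ab\bigr)^m .
\]

\begin{corollary}
In Case (ii), with $w$ chosen as above, $f^{[w]}$ has exactly two normal decompositions, one for each value of $r$. In each of them
\[
h=x^p+(1-ab^{-p})\bigl(x^{p-r}(x-b)^r-x^p\bigr).
\]
\end{corollary}
\begin{proof}
For two distinct normal decompositions $(g,h)$ and $(G,H)$ of $f$, each of $w_0$ and $w_1$ was found in a set $Z(u,v)$ with $e_g(u)\neq e_G(v)$. So distinct decompositions have distinct values of $r=e_g(h(w))$, and there are exactly two.

Now let $h$ be the right component of a normal decomposition of $f^{[w]}$. By \eqref{eq:hprime}, $h'$ is a constant multiple of
\[
\bigl(x^{p-r}(x-b)^r\bigr)'=rb\,x^{p-r-1}(x-b)^{r-1}.
\]
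A normal polynomial of degree $p$ is determined by its derivative, so $h=x^p+\lambda\bigl(x^{p-r}(x-b)^r-x^p\bigr)$ for some $\lambda\in F$. From $h(b)=a$ we get $\lambda=1-ab^{-p}$.
\end{proof}

\end{document}
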